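\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the sharp upper bound on $K_r+I_r$\\ at fixed edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balogh, Grzesik, Lidick\'y, Molla, Mubayi and Volec found the asymptotically
largest total number of cliques and independent sets of size $r$ in a graph of
given edge density. We give a short, self-contained proof of their theorem for
all $r\ge3$ and all densities. After the usual reduction to threshold graphs,
we apply one integral identity to the graph and to its complement. No
optimization problem has to be solved.
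\end{abstract}

MSC2020 05C35

\section{Introduction}

Let $G$ be a graph with $n$ vertices and $e(G)$ edges. Its edge density is
$\rho(G)=e(G)/\binom n2$. We use $K_r(G)$ and $I_r(G)$ for the numbers of
cliques and of independent sets of size $r$ in $G$, and we put
\[
 g_r(\gamma)=\gamma^r+(1-\gamma)^r+r\gamma(1-\gamma)^{r-1}.
\]

The problem of maximizing $K_3(G)+I_3(G)$ for given $n$ and $e(G)$ was raised
by Goodman~\cite{Goodman} and solved by Olpp~\cite{Olpp}. It amounts to
maximizing the sum of the squared degrees, a problem studied by Ahlswede and
Katona~\cite{AK}; see~\cite{BP} for an asymptotic treatment through threshold
graphs. Liu, Mubayi and Reiher~\cite[Problem~1.8]{LMR} asked which values the
density of $K_r+I_r$ can take at a given edge density when $r\ge4$. In closely
related work, Huang, Linial, Naves, Peled and Sudakov~\cite{HLNPS} maximized
the density of $K_s$ given that of $I_r$. Both they and Frankl, Kato, Katona
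and Tokushige~\cite{FKKT} found the asymptotic maximum of
$\min\{K_r(G),I_r(G)\}$.

If the edges of $G$ form a clique on $\lfloor\gamma n\rfloor$ vertices, then
$\rho(G)=\gamma^2+o(1)$ and $K_r(G)+I_r(G)=(g_r(\gamma)+o(1))\binom nr$.
Passing to the complement keeps this count and changes the density to
$1-\gamma^2+o(1)$. These two examples show that the following theorem is sharp
for every $\rho$.

\begin{theorem}[Balogh, Grzesik, Lidick\'y, Molla, Mubayi and
Volec~\cite{BGLMMV}]\label{thm:main}
Let $r\ge3$ be an integer, let $\rho\in[0,1]$, and put
$\gamma=\sqrt{\max\{\rho,1-\rho\}}$. Every sequence of $n$-vertex graphs $G_n$
with $\rho(G_n)\to\rho$ satisfies
\[
 \frac{K_r(G_n)+I_r(G_n)}{\binom nr}\le g_r(\gamma)+o(1)
 \qquad\text{as }n\to\infty.
\]
\end{theorem}

The proof in~\cite{BGLMMV} passes to threshold graphs and selects an extremal
step graphon. One constrained optimization problem reduces the number of its
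parts to three, another reduces it to two, and a third argument decides between
the two remaining candidates. These steps rest on eight analytic lemmas.

We keep the passage to threshold graphs and replace everything after it. The
Kruskal--Katona theorem~\cite{Kruskal,Katona} bounds the limiting densities of
$K_r$ and $I_r$ by $\rho^{r/2}$ and $(1-\rho)^{r/2}$. For a threshold graph we
write the gap in each of these bounds exactly, as an integral. The two
integrands have a common lower bound, which the examples above attain, so these
examples have the smallest total gap. The Kruskal--Katona theorem serves only
as motivation, and the proof uses no outside result.

\medskip
{\bf Generative AI statement:}
The argument and the text of this note were produced by an AI model. No step
relies on a computer calculation.

\subsection{Tools}

We call a graph a \emph{threshold graph} if its vertices can be listed so that
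each one is joined either to all earlier vertices or to none of them. The next
lemma is well known; see Csikv\'ari~\cite{Csikvari} or
\cite[Section~2]{HLNPS}. For completeness we include the standard proof, which
uses the transformation of Kelmans~\cite{Kelmans}.

\begin{lemma}\label{lem:threshold}
Among the graphs with given numbers of vertices and edges, some threshold graph
maximizes $K_r+I_r$.
\end{lemma}

\begin{proof}
Among the maximizers on $\{1,\dots,n\}$, take one with $\sum_v v\deg(v)$
largest. Let $u<v$, and let $X$ and $Y$ be the neighborhoods of $u$ and $v$
outside $\{u,v\}$. Replace them by $X\cap Y$ and $X\cup Y$, respectively. This
preserves the number of edges, as well as the cliques that contain both or
neither of $u,v$. For each $(r-1)$-clique $S$ avoiding $u$ and $v$ we have
\[
 \one[S\subseteq X]+\one[S\subseteq Y]
 \le\one[S\subseteq X\cap Y]+\one[S\subseteq X\cup Y],
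\]
so $K_r$ does not decrease. Neither does $I_r$, since the complement undergoes
the same operation with $u$ and $v$ exchanged. The weighted degree sum grows by
$(v-u)|X\setminus Y|$, so our choice forces $X\subseteq Y$.

Now let $v$ be the largest element of a set $U$ of vertices. By what we just
proved, any other vertex of $U$ that is not adjacent to $v$ has no neighbor in
$U$. Hence every induced subgraph has a dominating or an isolated vertex.
Delete such vertices one at a time, and list them in reverse order.
\end{proof}

We work with a continuous form of such a list, which is the block description
of \cite[Section~3]{HLNPS} in other notation. Let $A\subseteq[0,1]$ be a finite
union of intervals. Let $W_A$ be the graph on $[0,1]$ in which two points are
adjacent when the larger one lies in $A$. Its complement is
$W_{[0,1]\setminus A}$. Let $\rho(A)$ and $\kappa(A)$ be the probabilities that
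two, respectively $r$, independent uniform points form a clique in $W_A$. For
$t\in[0,1]$, define
\[
 x_A(t)=\left(\int_0^t2w\,\one_A(w)\dd w\right)^{1/2},\qquad
 u_A(t)=\int_t^1\one_A(w)\dd w,\qquad
 s_A(t)=x_A(t)+u_A(t).
\]
Thus $x_A(t)$ is the size of a clique that has as many edges as $W_A$ has
inside $[0,t]$. If we rearrange those edges into such a clique, the later
points of $A$ extend it to a clique of size $s_A(t)$. In particular,
$x_A(1)=s_A(1)=\sqrt{\rho(A)}$.

The endpoints of the intervals of $A$ cut $[0,1]$ into finitely many pieces.
The three functions are continuous on $[0,1]$ and smooth inside each piece, and
we differentiate only there. A derivative may be unbounded near the end of a
piece. However, every derivative that we integrate is non-negative, so the
fundamental theorem of calculus applies piece by piece.

\section{Proof of Theorem~\ref{thm:main}}

It suffices to prove that, for every partition $[0,1]=A\cup B$ into two finite
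unions of intervals,
\begin{equation}\label{eq:goal}
 \kappa(A)+\kappa(B)\le g_r(\gamma),
 \qquad\text{where }\gamma=\sqrt{\max\{\rho(A),\rho(B)\}}.
\end{equation}
Indeed, Lemma~\ref{lem:threshold} lets us take $G_n$ to be a threshold graph.
Represent its vertices, in the listed order, by $n$ consecutive intervals of
length $1/n$. Let $A$ be the union of the intervals whose vertex is joined to
all earlier ones. The probability that some two of $k$ random points share an
interval is at most $\binom k2/n$. Hence
\[
 \rho(A)=1-\rho(B)=\rho(G_n)+O(1/n),\qquad
 \kappa(A)+\kappa(B)=\frac{K_r(G_n)+I_r(G_n)}{\binom nr}+O_r(1/n),
\]
and the theorem follows from~\eqref{eq:goal} by continuity.

To prove~\eqref{eq:goal}, define for $x,s\ge0$
\begin{equation}\label{eq:Q}
 Q(x,s)=r(r-1)(r-2)\int_0^{\min\{x,s\}}w(s-w)^{r-3}\dd w.
\end{equation}
As $r\ge3$, this function is continuous, non-negative, and non-decreasing in
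each variable. Lemma~\ref{lem:identity} below, a direct application of the
chain rule, shows that $s_A$ and $s_B$ are non-decreasing and that
\begin{equation}\label{eq:gap}
 \kappa(A)+\kappa(B)=\rho(A)^{r/2}+\rho(B)^{r/2}
 -\int_0^1\bigl(Q(x_A,s_A)\,s_A'+Q(x_B,s_B)\,s_B'\bigr)\dd t.
\end{equation}

Since $A$ and $B$ partition $[0,1]$, we have $x_A^2+x_B^2=t^2$ and
$u_A+u_B=1-t$. We estimate both terms of the integrand through the single
function
\[
 \ell=x_A+x_B-t=s_A+s_B-1.
\]
From $x_A^2+x_B^2=t^2$ we get $0\le\ell\le(\sqrt2-1)t<1/\sqrt2\le\gamma$.
For $0\le z<\gamma$, put
\[
 q_\gamma(z)=Q\left(z+\frac{z^2}{2(\gamma-z)},\;1+z-\gamma\right).
\]

\begin{claim}\label{cl:pointwise}
At every $t\in[0,1]$ we have $Q(x_A,s_A)\ge q_\gamma(\ell)$ and
$Q(x_B,s_B)\ge q_\gamma(\ell)$. The second inequality is an equality wherever
$x_A=s_A=\gamma$.
\end{claim}

\begin{proof}
By symmetry we need only treat $B$. Since $s_A$ is non-decreasing,
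$x_A\le s_A\le\sqrt{\rho(A)}\le\gamma$. The equation
$x_A^2+x_B^2=(x_A+x_B-\ell)^2$ rearranges to $2(x_A-\ell)(x_B-\ell)=\ell^2$.
Here $x_B-\ell=t-x_A\ge0$, so $2(\gamma-\ell)(x_B-\ell)\ge\ell^2$. Therefore
\[
 x_B\ge\ell+\frac{\ell^2}{2(\gamma-\ell)}
 \qquad\text{and}\qquad
 s_B=1+\ell-s_A\ge1+\ell-\gamma,
\]
with equality in both when $x_A=s_A=\gamma$. The claim follows from the
monotonicity of $Q$.
\end{proof}

The derivatives $s_A'$ and $s_B'$ are non-negative and add up to $\ell'$, so
Claim~\ref{cl:pointwise} gives
\begin{equation}\label{eq:pointwise}
 Q(x_A,s_A)\,s_A'+Q(x_B,s_B)\,s_B'\ge q_\gamma(\ell)\,\ell'.
\end{equation}
We have $\{\rho(A),\rho(B)\}=\{\gamma^2,1-\gamma^2\}$, and so $\ell$ runs from
$\ell(0)=0$ to $\ell(1)=\gamma+\sqrt{1-\gamma^2}-1$.
Inserting~\eqref{eq:pointwise} into~\eqref{eq:gap} yields
\begin{equation}\label{eq:final}
 \kappa(A)+\kappa(B)\le\gamma^r+(1-\gamma^2)^{r/2}
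 -\int_0^{\gamma+\sqrt{1-\gamma^2}-1}q_\gamma(z)\dd z.
\end{equation}

The right-hand side depends on the partition only through $\gamma$. To evaluate
it, consider the partition $A=[0,\gamma]$, $B=(\gamma,1]$, which has the same
value of $\gamma$ because $\gamma^2\ge1/2$. For this partition $s_A=\gamma$
throughout, so $s_A'=0$ and $s_B'=\ell'$. When $t<\gamma$ we also have
$s_B'=0$, and both sides of~\eqref{eq:pointwise} vanish. When $t>\gamma$ we
have $x_A=s_A=\gamma$, and the two sides agree by Claim~\ref{cl:pointwise}.
Thus~\eqref{eq:final} is an equality for this partition, and its right-hand
side equals
\[
 \kappa([0,\gamma])+\kappa((\gamma,1])
 =\gamma^r+\bigl((1-\gamma)^r+r\gamma(1-\gamma)^{r-1}\bigr)=g_r(\gamma).
\]
This proves~\eqref{eq:goal}, and with it Theorem~\ref{thm:main}. \qed

\section{Auxiliary identity}

It remains to prove the identity that, applied to $A$ and to $B$,
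gives~\eqref{eq:gap}. To see where it comes from, rearrange the edges of $W_A$
inside $[0,t]$ into a clique, and let $t$ grow from $0$ to $1$. The density of
$r$-cliques moves from $\kappa(A)$ to $\rho(A)^{r/2}$, and the integrand below
is its rate of growth.

\begin{lemma}\label{lem:identity}
Let $r\ge3$, let $A\subseteq[0,1]$ be a finite union of intervals, and let $Q$
be as in~\eqref{eq:Q}. Then $s_A$ is non-decreasing and
\[
 \rho(A)^{r/2}-\kappa(A)=\int_0^1Q(x_A,s_A)\,s_A'\dd t.
\]
\end{lemma}

\begin{proof}
We omit the subscript $A$. On a piece outside $A$, both $x$ and $u$ are
constant. Inside a piece of $A$ we have $0<x\le t$, $x'=t/x$ and $u'=-1$. In
both cases $s'\ge0$ and $xx'=t\,\one_A(t)$.

Points $t_1<\dots<t_r$ form a clique in $W_A$ exactly when $t_2,\dots,t_r\in A$.
For fixed $t_2=t\in A$, the choices of the other points have measure
$t\,u(t)^{r-2}/(r-2)!$. Multiplying by the $r!$ orderings, we obtain
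\begin{equation}\label{eq:kappa}
 \kappa(A)=r(r-1)\int_0^1t\,\one_A(t)\,u(t)^{r-2}\dd t.
\end{equation}

Consider the polynomial
\[
 P(x,s)=r(r-1)\int_0^xw(s-w)^{r-2}\dd w=s^r-(s-x)^r-rx(s-x)^{r-1}.
\]
The integral form shows that $\partial P/\partial x=r(r-1)x(s-x)^{r-2}$, and
that $\partial P/\partial s=Q(x,s)$ for $0\le x\le s$. Since $s(t)-x(t)=u(t)$,
the chain rule gives
\[
 \frac{\mathrm d}{\mathrm dt}P\bigl(x(t),s(t)\bigr)
 =r(r-1)\,t\,\one_A(t)\,u(t)^{r-2}+Q\bigl(x(t),s(t)\bigr)\,s'(t).
\]
As $x(0)=0$ and $x(1)=s(1)=\sqrt{\rho(A)}$, the function $P(x(t),s(t))$ equals
$0$ at $t=0$ and $\rho(A)^{r/2}$ at $t=1$. Integrating over $[0,1]$ and
using~\eqref{eq:kappa} completes the proof.
\end{proof}

\end{document}
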